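\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H^2}
\def\CH{\mathbb{CH}^2}
\def\d{{\rm d}}
\def\M{\mathcal M}
\def\RR{\mathcal R}
\def\L{\mathcal L}
\def\g{\mathfrak g}
\def\b{\mathsf b}
\DeclareMathOperator\PU{PU}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Rm{Rm}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\Ext{Ext}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Non-uniqueness of minimal Lagrangians]{Non-uniqueness of minimal Lagrangians in complex hyperbolic quasi-Fuchsian manifolds}
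\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a complex hyperbolic quasi-Fuchsian manifold of genus $g$ can contain exponentially many (in $g$) homotopic incompressible minimal Lagrangian surfaces, and that their generic number is unchanged by quasi-Fuchsian deformations.
\end{abstract}

\section{Introduction}

A closed immersed minimal Lagrangian in a K\"ahler--Einstein manifold of negative scalar curvature is strictly stable \cite{oh}, and therefore isolated. It is natural to ask whether an incompressible one is unique in its homotopy class. In a product of hyperbolic surfaces there is a classical result of this kind: Schoen \cite{schoen} showed that an orientation-preserving homeomorphism is homotopic to exactly one minimal Lagrangian diffeomorphism.

The other basic case is the complex hyperbolic plane $\CH$. Let $S$ be a closed oriented surface of genus $g\geq2$, with fundamental group $\Gamma$ and universal cover $\tilde S$. As in \cite{parker,lm2}, a representation $\rho:\Gamma\to\PU(2,1)$ is called \emph{quasi-Fuchsian} if it is faithful and convex cocompact. The simplest examples are the $\R$-Fuchsian representations, which preserve a totally geodesic Lagrangian plane.

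Loftin and McIntosh \cite{lm1} constructed equivariant minimal Lagrangians for all representations near the $\R$-Fuchsian ones, and in \cite{lm2} they proved uniqueness on an open set of such representations. In \cite{lm1} they raised the question of whether a quasi-Fuchsian representation far from being $\R$-Fuchsian can admit more than one minimal Lagrangian.

Huang, Loftin and Lucia \cite{hll} found distinct minimal Lagrangians with the same conformal structure and cubic differential, but their argument does not give them a common representation. In real hyperbolic $3$-space, quasi-Fuchsian manifolds with many minimal surfaces are known \cite{huangwang}. They are found with barriers, which are of no help in codimension two or with the Lagrangian condition.

\begin{dfn}
A \emph{minimal Lagrangian for $\rho$} is a $\rho$-equivariant map $f:\tilde S\to\CH$ which is non-constant, weakly conformal and harmonic for some complex structure $j$ on the oriented surface $S$, and which pulls back the K\"ahler form to zero. It may have branch points. Two such maps are identified if they differ by a diffeomorphism of $\tilde S$ commuting with $\Gamma$.
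\end{dfn}

When $\rho$ is quasi-Fuchsian, these are the minimal Lagrangian surfaces in $\rho(\Gamma)\backslash\CH$ in the homotopy class determined by $\rho$. They can exist only if the Toledo invariant of $\rho$ is zero.

Our main result answers the question of Loftin and McIntosh.

\begin{thma}
There are $c>0$ and $g_0$ so that, for every genus $g\geq g_0$, there is a non-empty open set of quasi-Fuchsian representations each of which admits at least $2^{cg}$ distinct immersed minimal Lagrangians.
\end{thma}

We also show that these surfaces cannot be removed by deforming the representation.

\begin{thmb}
Let $\mathcal C$ be a connected component of the space of quasi-Fuchsian representations with Toledo invariant zero. There are an integer $N(\mathcal C)\geq0$ and a closed set $\mathcal B\subset\mathcal C$ of measure zero, with connected complement, so that
\begin{itemize}
\item every $\rho\in\mathcal C\setminus\mathcal B$ admits exactly $N(\mathcal C)$ minimal Lagrangians, all of them immersed;
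\item every $\rho\in\mathcal B$ admits a branched minimal Lagrangian, and at most $N(\mathcal C)$ immersed ones.
\end{itemize}
\end{thmb}

\begin{rmk}
The components containing the representations of Theorem A have $N(\mathcal C)\geq2^{cg}$. By the uniqueness result in \cite{lm2}, they contain no $\R$-Fuchsian representation. We do not determine the exact value of $N(\mathcal C)$ for them, and our construction says nothing about small genus.
\end{rmk}

Our approach comes from the work of Lotay and Neves \cite{ln} on Lagrangian self-expanders. There the linearized equation is a scalar operator with a zeroth order term of good sign, and so is invertible. Together with compactness, this makes the space of solutions a covering of the space of parameters, and the number of sheets is read off from a symmetric configuration.

In our setting the scalar operator is $\Delta-6$, and the same scheme gives Theorem B, except that branch points cannot be excluded. The key observation is that the covering is \emph{ramified} at branched surfaces, even though the scalar operator remains invertible there. Each branch point of type $(z^2,z^3)$ contributes a factor $\zeta\mapsto\zeta^2$ (Theorem \ref{local}). To prove Theorem A it is then enough to find one quasi-Fuchsian representation with a minimal Lagrangian that has many such points. We build it from a symmetric model, a branched disc which we show is quasi-isometrically embedded.

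Several ingredients have precedents. Viewing minimal Legendrian surfaces as pseudo-holomorphic curves is standard, see for instance \cite{br}, and the auxiliary parameter in Section \ref{fredholm} imitates the twistor families of \cite{bl}. The Jacobi fields created by branch points go back to B\"ohme and Tromba \cite{bt}. The multiplicity two of a cusp has a well-known counterpart for rational curves on K3 surfaces \cite{beauville}. The idea of obtaining convex cocompact representations in $\PU(2,1)$ by solving the Gauss equation on surfaces of large genus appears, for holomorphic curves, in \cite{bronstein}. Lee \cite{lee} studied the persistence of branched minimal Lagrangians under deformations of a K\"ahler--Einstein surface, and Biswas, Guin and Kumar \cite{bgk} study the absence of branch points for generic representations. We use neither of these last two results.

\vskip0.1in
{\bf Organization:} Section \ref{basic} describes minimal Lagrangians as Legendrian holomorphic curves and in terms of cubic differentials.

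In Section \ref{fredholm} we show that the space of pairs $(\rho,f)$ is a manifold, and we identify the critical points of its projection to the space of representations.

In Section \ref{local.section} we show that a surface with $k$ simple cusps splits into at least $2^k$ immersed surfaces.

In Section \ref{compactness.section} we show that the projection is proper and deduce Theorem B.

In Section \ref{global.section} we construct quasi-Fuchsian representations whose minimal Lagrangians have many simple cusps. This proves Theorem A.

\section{Basic theory and notation}\label{basic}

We give $\CH$ the metric of holomorphic sectional curvature $-4$, with complex structure $J$, K\"ahler form $\omega=\langle J\cdot,\cdot\rangle$ and curvature tensor $\Rm$. The sectional curvatures are at most $-1$, Lagrangian planes have curvature $-1$, and the Einstein constant is $-6$. We write $G=\PU(2,1)$ and identify its Lie algebra $\g$ with the space of Killing fields.

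Let $Y\to\CH$ be the circle bundle of $(2,0)$-forms which have modulus one on unitary bases. It carries a tautological $2$-form $\Omega$ and a connection form $\alpha$, with
\begin{equation}\label{structure}
\d\Omega=i\alpha\wedge\Omega,\qquad \d\alpha=-6\omega .
\end{equation}
We identify $\xi=\ker\alpha$ with the pull-back of $T\CH$. The formula $\Re\Omega=\langle I\cdot,\cdot\rangle$ defines an orthogonal complex structure $I$ on $\xi$ which anticommutes with $J$, and
$$\Upsilon=\omega-i\Im\Omega$$
is a non-degenerate $I$-complex bilinear form on $\xi$. The $I$-complex lines are the oriented Lagrangian planes on which $\Omega$ restricts to the area form. Multiplication of vectors in $\xi$ by complex numbers will always refer to $I$.

\begin{lem}\label{lift}
A non-constant map $f$ from a connected Riemann surface to $\CH$ is weakly conformal, harmonic and Lagrangian if and only if it has a lift $\hat f$ to $Y$ with
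\begin{equation}\label{curve}
\hat f^*\alpha=0,\qquad \d f\circ j=I\circ\d f.
\end{equation}
The lift is unique and satisfies $\hat f^*\Omega=\d A$, the induced area form.
\end{lem}

\begin{proof}
Where $f$ is a conformal Lagrangian immersion, the second equation determines $\hat f$. For this lift, $\hat f^*\alpha$ is up to sign the mean curvature form $\omega(H,\cdot)$, so it vanishes exactly when $f$ is minimal. Since $f^*\omega=0$, the bundle $f^*Y$ is flat, and a parallel section on a punctured disc extends over the puncture. Hence $\hat f$ extends over branch points. Conversely, \eqref{curve} implies that $f$ is weakly conformal and Lagrangian. It also makes $I$ parallel along $\hat f$, so in a complex coordinate $z=x+iy$ we have $\nabla_yf_x=\nabla_xf_y=I\nabla_xf_x$ and $\nabla_yf_y=-\nabla_xf_x$.
\end{proof}

The proof shows that $f_x$ is a holomorphic section of $(f^*T\CH,I)$. Near a branch point of order $m$, placed at $z=0$, we can therefore write
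\begin{equation}\label{branch}
f_x=z^mE,\qquad\mbox{with $E$ smooth and nowhere zero.}
\end{equation}
The \emph{cubic differential} of $f$ is the holomorphic differential
\begin{equation}\label{cubic}
Q=q\,\d z^3,\qquad q=\Upsilon(f_x,\nabla_xf_x)=z^{2m}\Upsilon(E,\nabla_xE).
\end{equation}
If $A$ is the second fundamental form, then $\Re Q=\langle A(\cdot,\cdot),J\cdot\rangle$. The Gauss equation for the induced metric $h$ reads
\begin{equation}\label{gauss}
K_h=-1-2|Q|_h^2,
\end{equation}
where $|Q|_h=|Q(e,e,e)|$ for any unit vector $e$.

\begin{dfn}
A branch point is a \emph{simple cusp} if $m=1$ and $Q$ vanishes there to order exactly two.
\end{dfn}

We will need to recover $f$ from $h$ and $Q$. Regard $\CH$ as the set of negative lines in $\C^{2,1}$, with standard basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ and $\mathbf e_3$ negative.

\begin{lem}\label{integrate}
Let $P$ be a discrete subset of a simply connected Riemann surface. Let $h$ be a conformal metric which near each point of $P$ has the form $|z|^2e^{2v}|\d z|^2$ with $v$ smooth, and which is smooth and positive elsewhere. Let $Q$ be a holomorphic cubic differential vanishing to order at least two on $P$, and assume \eqref{gauss} holds off $P$.

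Then $h$ and $Q$ are the induced metric and cubic differential of a branched minimal Lagrangian, which is unique up to the action of $G$.
\end{lem}

\begin{proof}
Let $\theta^1,\theta^2$ be an oriented orthonormal coframe with connection forms $\theta^a_b$, and let $C_{abc}$ be the components of $\Re Q$. The Maurer--Cartan equation for the $\mathfrak{su}(2,1)$-valued form
\begin{equation}\label{frame}
\Theta=\begin{pmatrix}\theta^a_b+i\sum_cC_{abc}\theta^c&\theta^a\\ \theta^b&0\end{pmatrix}
\end{equation}
is equivalent to the Gauss and Codazzi equations. The surface is $f=[F\mathbf e_3]$, where $F^{-1}\d F=\Theta$. This is classical away from $P$ (compare \cite{lm1}).

Near a point of $P$ choose the coframe with $\theta^1+i\theta^2=ze^v\d z$. Then $\theta^2_1=*\d v$, and the forms $\sum_c C_{abc}\theta^c$ are, up to sign, the real and imaginary parts of $qz^{-2}e^{-2v}\d z$. So $\Theta$ is smooth across $P$.
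\end{proof}

Let $\RR\subset{\rm Hom}(\Gamma,G)$ be the set of quasi-Fuchsian representations with Toledo invariant zero. A representation is quasi-Fuchsian exactly when its orbit maps are quasi-isometric embeddings. This is an open condition, with locally uniform constants \cite{gw}.

No $\rho\in\RR$ commutes with a non-zero Killing field. Indeed, the flow of such a field would fix the limit set pointwise, so $\rho$ would be Fuchsian in a complex line and have non-zero Toledo invariant. By \cite{goldman}, $\RR$ is thus a smooth manifold, and $T_\rho\RR$ is the space of cocycles $c(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}\in\g$.

Finally, let $\M$ be the set of pairs $(\rho,f)$, where $\rho\in\RR$ and $f$ is a minimal Lagrangian for $\rho$, and let
$$\pi:\M\to\RR$$
be the projection. We give $\M$ the topology of locally smooth convergence of $(\rho,j,f)$ up to reparametrization. The lifts $\hat f$ then converge too, as they are parallel.

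\section{Fredholm theory}\label{fredholm}

The goal of this section is the following description of $\M$.

\begin{thm}\label{manifold}
The space $\M$ is a smooth manifold of the same dimension as $\RR$, and $\pi$ is smooth. If the orders of the branch points of $f$ on $S$ add up to $m$, then $\ker\d\pi$ has dimension $2m$ at $(\rho,f)$. In particular, $\pi$ is a local diffeomorphism at $(\rho,f)$ if and only if $f$ is immersed.
\end{thm}

Fix $(\rho,f)\in\M$. Let $D=\{p_1,\ldots,p_k\}\subset S$ be its set of branch points, with orders $m_1,\ldots,m_k$. We fix a lift of each $p_i$ to $\tilde S$, denoted by the same symbol, and a complex coordinate $z$ centred there. The relevant operator is
$$\L\phi=\d*\d\phi-6\phi\,\d A .$$
It is elliptic on all of $S$, self-adjoint and negative definite. It is therefore an isomorphism from smooth functions to smooth $2$-forms on $S$.

\begin{lem}\label{potential}
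Let $\hat f_t:\tilde S\to Y$ be a smooth family with $\hat f_0=\hat f$, $\hat f_t^*\alpha=O(t^2)$ and $\hat f_t^*\Im\Omega=O(t^2)$. Let $Z$ be its variation field, $V$ the projection of $Z$ to $\CH$, and $\phi=-\frac16\alpha(Z)$. Then
\begin{equation}\label{key}
\d\phi=\omega(\d f,V),\qquad 2\partial_z\phi=\Upsilon(f_x,V),\qquad \L\phi=0.
\end{equation}
\end{lem}

\begin{proof}
The first identity follows from Cartan's formula for $\alpha$ and \eqref{structure}. The second is equivalent to it, because $f_y=If_x$ and $\omega=\Re\Upsilon$. Where $f$ is immersed, the first identity says that the normal part of $V$ is $J\nabla\phi$. Hence
$$0=\Im\hat f^*\big(\d\,\iota_Z\Omega+\iota_Z(i\alpha\wedge\Omega)\big)=\d*\d\phi-6\phi\,\d A .$$
By continuity this holds everywhere.
\end{proof}

We call $\phi$ the \emph{potential} of the variation. By \eqref{branch} and \eqref{key}, every potential satisfies
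\begin{equation}\label{vanish}
\partial_z^l\phi(p_i)=0\quad\mbox{for }1\leq l\leq m_i .
\end{equation}

For $x\in\tilde S$, let $\mu(x)\in\g$ be the Killing field which vanishes at $f(x)$ and has covariant derivative $J$ there. The potential at $x$ of the variation $\exp(tK)\hat f$ is a non-zero linear function of $K\in\g$, invariant under the stabilizer of $f(x)$. It therefore equals $\b(\mu(x),K)$, where $\b$ is a fixed non-zero multiple of the Killing form. Lemma \ref{potential} then gives
\begin{equation}\label{mu}
\d*\d\mu=6\mu\,\d A .
\end{equation}

If $\hat f_t$ is $\rho_t$-equivariant and $c\in T_\rho\RR$ is the velocity of $\rho_t$, then the potential obeys
\begin{equation}\label{law}
\phi(\gamma x)=\phi(x)+\b\big(\mu(\gamma x),c(\gamma)\big)\quad\mbox{for all }\gamma\in\Gamma.
\end{equation}
For every cocycle $c$ there is exactly one function $\phi_c$ on $\tilde S$ satisfying \eqref{law} and $\L\phi_c=0$. To see this, choose a smooth map $K:\tilde S\to\g$ with $K(\gamma x)=\Ad_{\rho(\gamma)}K(x)+c(\gamma)$ and put $\phi^0=\b(\mu,K)$. By \eqref{mu}, the form $\L\phi^0$ descends to $S$, and
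\begin{equation}\label{phic}
\phi_c=\phi^0-\L^{-1}(\L\phi^0).
\end{equation}
In view of \eqref{vanish}, a deformation of $\rho$ is obstructed by the linear map
$$\ell:T_\rho\RR\to\C^m,\qquad \ell(c)=\big(\partial_z^l\phi_c(p_i)\big)_{1\leq i\leq k,\ 1\leq l\leq m_i}.$$

\begin{prop}\label{onto}
The map $\ell$ is surjective.
\end{prop}

\begin{proof}
If not, some non-zero functional $\lambda(\phi)=\Re\sum a_{il}\,\partial_z^l\phi(p_i)$, with $1\leq l\leq m_i$, vanishes on every $\phi_c$. Apply $\lambda$ to the Green function of $\L$ in one variable. This gives a function $\psi$ on $S\setminus D$ with $\L\psi=0$ and
$$\lambda(\L^{-1}\beta)=\int_S\psi\beta$$
for all $2$-forms $\beta$ supported away from $D$. Near $p_i$ we have $\psi=O(|z|^{-m_i})$ and $\d\psi=O(|z|^{-m_i-1})$. Moreover $\psi\not\equiv0$, because a non-zero coefficient $a_{il}$ with $l$ maximal produces a pole of order $l$.

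\medskip
\noindent{\bf First step:} Regard $\mu$ as a section of the flat bundle $\g_\rho$ over $S$. By \eqref{mu}, the $\g_\rho$-valued form
$$\eta=\psi*\d\mu-\mu*\d\psi$$
is closed on $S\setminus D$. We claim that it is exact.

Let $\beta$ be a closed $\g_\rho$-valued $1$-form with compact support in $S\setminus D$. On $\tilde S$ we write $\beta=\d K$, and $K$ determines a cocycle $c$. Since $K$ is constant near each $p_i$, the function $\phi^0=\b(\mu,K)$ is a potential there, and $\lambda(\phi^0)=0$ by \eqref{vanish}. Furthermore,
$$\L\phi^0=\b(\beta\wedge*\d\mu)+\d\,\b(\mu,*\beta).$$
Using \eqref{phic} and integrating by parts, we get
$$0=-\lambda(\phi_c)=\int_S\psi\,\L\phi^0=\int_S\b(\beta\wedge\eta).$$
By Poincar\'e duality on $S\setminus D$, there is a section $\nu$ of $\g_\rho$ over $S\setminus D$ with $\d\nu=\eta$.

\medskip
\noindent{\bf Second step:} Let $v(x)$ and $B(x)$ be the value and the covariant derivative at $f(x)$ of the Killing field $\nu(x)$. The endomorphism $B$ is skew-symmetric and commutes with $J$. Recall that a Killing field $K$ satisfies $\nabla_X\nabla K=\Rm(X,K)$. It follows that, at the point $f(x)$, the Killing fields $\d\mu$ have value $-J\d f$ and zero covariant derivative. The equation $\d\nu=\eta$ thus becomes
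\begin{equation}\label{vB}
\nabla v=B\,\d f-\psi J*\d f,\qquad \nabla B=\Rm(\d f,v)-(*\d\psi)J .
\end{equation}
Near $p_i$ we have $\nu=O(|z|^{-m_i})$ and $\d f=O(|z|^{m_i})$. Hence $\nabla v$ is bounded, and so is $v$.

As $f$ is harmonic, \eqref{vB} gives
$$\d^\nabla*\nabla v=\nabla B\wedge*\d f+\d\psi\wedge J\d f=\Rm(\d f,v)\wedge*\d f .$$
The sectional curvatures are at most $-1$, so $\Delta_h|v|^2\geq2|v|^2$ on $S\setminus D$. A bounded subharmonic function on a closed surface with finitely many punctures is constant, and therefore $v=0$.

The first equation in \eqref{vB} now says that $JB\,\d f=-\psi*\d f$. The endomorphism $JB$ is symmetric, while the right-hand side defines a skew-symmetric endomorphism of the tangent plane. Thus $\psi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
We first turn \eqref{curve} into a Cauchy--Riemann equation. Put $Y_\rho=\rho(\Gamma)\backslash Y$ and $W_\rho=Y_\rho\times\R$, with coordinate $a$ on the last factor. For small $\delta\in\R$, define an almost complex structure on $W_\rho$ which equals $I_\delta=\cos\delta\,I+\sin\delta\,J$ on $\xi$ and sends $\partial_a$ to the generator of the circle action. A map $(\hat f,a):(S,j)\to W_\rho$ is holomorphic if and only if
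\begin{equation}\label{CR}
\d f\circ j=I_\delta\circ\d f,\qquad \hat f^*\alpha=*\d a .
\end{equation}
These equations imply
\begin{equation}\label{stokes}
\d*\d a=-6f^*\omega=-6\sin\delta\,\d A .
\end{equation}
Integrating over $S$ gives $\delta=0$, and then $a$ is constant. If we normalize $a$ to vanish at a base point, \eqref{CR} is therefore equivalent to \eqref{curve}.

We let $j$ vary in a Teichm\"uller slice through the given complex structure. The slice can be chosen so that $j$ does not change near $D$, because a holomorphic quadratic differential which vanishes on an open set is zero. For $\rho'$ near $\rho$, we identify a neighbourhood of $\hat f(S)$ in $Y_\rho$ with an open subset of $Y_{\rho'}$, smoothly in $\rho'$.

With these choices, a neighbourhood of $(\rho,f)$ in $\M$ is the zero set of a smooth section of a Banach bundle, in the variables $\rho'$ and $(\hat f,a,j,\delta)$. We refer to \cite[Chapter 4]{wendl} for this standard framework. Let $\mathcal D$ be its linearization in $(\hat f,a,j,\delta)$. The form $\Upsilon$ shows that $c_1(TW_\rho)=0$, so $\mathcal D$ is Fredholm of index
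$$3(2-2g)+(6g-6)+1-1=0 .$$
The last two terms account for $\delta$ and for the normalization of $a$.

Consider a solution of the full linearized equation, with velocity $c\in T_\rho\RR$. It is smooth, and is the derivative of a family which solves \eqref{CR}, and hence \eqref{stokes}, up to $O(t^2)$. Integrating as before gives $\dot\delta=0$ and then $\dot a=0$. Thus Lemma \ref{potential} applies to the lifted family, and its potential is $\phi_c$. By \eqref{vanish},
\begin{equation}\label{necessary}
\mbox{the linearized equation has a solution with velocity $c$ only if }\ell(c)=0 .
\end{equation}

Suppose now that $c=0$. Then $\phi_c=0$, so $\alpha(Z)=0$ and $V=\d f(w)$ for a vector field $w$ on $S\setminus D$. The variation of $j$ must then be the Lie derivative of $j$ along $w$. In particular, $w$ is holomorphic on a punctured neighbourhood of $p_i$, and by \eqref{branch} it has a pole of order at most $m_i$ there.

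If $w$ has no poles, the variation of $j$ is tangent both to the slice and to the orbit of the diffeomorphism group, so it is zero. Then $w$ is a holomorphic vector field on $S$, and $w=0$ because $g\geq2$. Taking the principal parts of $w$ therefore defines an injective real-linear map
\begin{equation}\label{polar}
\ker\mathcal D\to\C^m .
\end{equation}

Hence $\dim{\rm coker}\,\mathcal D=\dim\ker\mathcal D\leq2m$. On the other hand, \eqref{necessary} and Proposition \ref{onto} show that the variations of $\rho$ span a subspace of ${\rm coker}\,\mathcal D$ of dimension at least $2m$. We conclude that the full linearization is surjective, that \eqref{polar} is an isomorphism, and that
\begin{equation}\label{image}
{\rm im}\,\d\pi=\ker\ell .
\end{equation}
The Implicit Function Theorem now provides charts for $\M$. As usual, elliptic regularity shows that they are smoothly compatible, and that in each chart the maps $\hat f$ depend smoothly on the parameters in the $C^\infty$ topology.
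\end{proof}

\section{Local non-uniqueness}\label{local.section}

In this section we compute $\pi$ to second order at a surface whose branch points are simple cusps.

\begin{thm}\label{local}
Suppose that $(\rho,f)\in\M$ has exactly $k\geq1$ branch points on $S$, and that they are simple cusps. Then every neighbourhood of $(\rho,f)$ in $\M$ contains $2^k$ distinct immersed minimal Lagrangians for one and the same representation.
\end{thm}

\begin{rmk}
The following flat model explains the result. For $\zeta\in\C$, the plane curves
$$z\mapsto(X_1,X_2)=\big(z^2+2\zeta,\ z^3+3\zeta z\big)$$
are immersed when $\zeta\neq0$, and at infinity they satisfy
$$X_2=X_1^{3/2}-\tfrac32\zeta^2X_1^{-1/2}+O(|X_1|^{-3/2}).$$
The leading deviation from the cusp depends only on $\zeta^2$.
\end{rmk}

\begin{proof}
We work in the chart of Section \ref{fredholm}, in which $j$ is constant near the points $p_i$. Here $\ell(c)=(\partial_z\phi_c(p_i))_i\in\C^k$. Choose coordinates on $\RR$ centred at $\rho$, and in them a linear subspace $F$ complementary to $\ker\ell$. By \eqref{image}, near $(\rho,f)$ the set $\mathcal N=\pi^{-1}(F)$ is a manifold of dimension $2k$, whose tangent space at $(\rho,f)$ is $\ker\d\pi$.

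Choose coordinates $\zeta\in\C^k$ on $\mathcal N$ whose differential at $(\rho,f)$ is the isomorphism \eqref{polar}, and set
$$\Phi(\zeta)=\ell\big(\pi(\zeta)\big)\in\C^k .$$
Then $\Phi(0)=0$ and $\d\Phi(0)=0$. Let $q_i\neq0$ be the value at $p_i$ of $q/z^2$, where $Q=q\,\d z^3$. We claim that
\begin{equation}\label{square}
\Phi(\zeta)=-\tfrac14\big(q_1\zeta_1^2,\ldots,q_k\zeta_k^2\big)+O(|\zeta|^3).
\end{equation}

Fix $\zeta$ and let $(\rho_t,f_t)$ be the path $t\mapsto t\zeta$, with variation fields $V_t$ and potentials $\phi_t$. The velocity of $\rho_t$ vanishes at $t=0$, and so $\phi_0=0$. Let $c\in T_\rho\RR$ be the acceleration of $\rho_t$ at $t=0$. Differentiating \eqref{law} and the equation $\L_t\phi_t=0$ at $t=0$, we find that
$$\partial_t\phi_t|_{t=0}=\phi_c .$$
Next we differentiate the identity $2\partial_z\phi_t=\Upsilon(\partial_xf_t,V_t)$ at the point $p_i$. Since $f_x(p_i)=0$, only one term survives:
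$$2\partial_z\phi_c(p_i)=\Upsilon(\nabla_xV_0,V_0)(p_i).$$
Near $p_i$ we have $f_x=zE$ and $V_0=wf_x$, where $w$ is meromorphic with at most a simple pole, of residue $\zeta_i$. Thus $V_0=(\zeta_i+O(z))E$, and \eqref{cubic} gives
$$\Upsilon(\nabla_xV_0,V_0)(p_i)=\zeta_i^2\,\Upsilon(\nabla_xE,E)(p_i)=-q_i\zeta_i^2 .$$
As $\ell(c)$ is the second derivative of $\Phi(t\zeta)$ at $t=0$, this proves \eqref{square}.

The quadratic term in \eqref{square} vanishes only at the origin, so on every small ball about the origin $\Phi$ has degree $2^k$. By Sard's Theorem, $\Phi$ has regular values arbitrarily close to zero, and each of them has at least $2^k$ preimages in the ball. These preimages have the same representation, because $\ell$ is injective on $F$. At each of them $\ker\d\pi$ is tangent to $\mathcal N$, and so is zero. By Theorem \ref{manifold} they are immersed.
\end{proof}

\section{Compactness Theorem}\label{compactness.section}

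We now show that minimal Lagrangians do not degenerate while the representation stays quasi-Fuchsian. The argument is the usual one for the properness of the energy on Teichm\"uller space (compare \cite{goldmanwentworth}).

\begin{thm}\label{compactness}
The map $\pi:\M\to\RR$ is proper.
\end{thm}

\begin{proof}
Let $(\rho_n,f_n)\in\M$, with complex structures $j_n$, and assume that $\rho_n\to\rho\in\RR$. By \eqref{gauss} and the Gauss--Bonnet formula for branched metrics,
$$\int_S\d A_n\leq-\int_SK_{h_n}\,\d A_n\leq2\pi(2g-2).$$
Fix a hyperbolic metric on $S$, with complex structure $j_0$, and let $|\gamma|$ denote the length of the closed geodesic in the class of $\gamma\in\Gamma$. The orbit maps of $\rho_n$ are uniform quasi-isometric embeddings, so the translation length of $\rho_n(\gamma)$ is at least $C^{-1}|\gamma|$.

Using $h_n$ as a test metric, we see that the extremal lengths of simple closed curves satisfy
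$$\Ext_{j_n}(\gamma)\geq C^{-1}|\gamma|^2\geq C^{-1}\Ext_{j_0}(\gamma),$$
for various constants $C$ independent of $n$ and $\gamma$. Kerckhoff's formula \cite{kerckhoff} says that the Teichm\"uller distance from $j_0$ to $j_n$ is $\frac12\log\sup_\gamma\Ext_{j_0}(\gamma)/\Ext_{j_n}(\gamma)$. This is bounded, so after reparametrizing and passing to a subsequence, $j_n$ converges smoothly.

The maps $f_n$ are harmonic with bounded energy on $S$, and the target is non-positively curved, so their derivatives of all positive orders are uniformly bounded. In particular, for fixed $x\in\tilde S$, each generator of $\Gamma$ moves $f_n(x)$ a bounded distance. Since $\rho$ fixes no point at infinity, $f_n(x)$ stays bounded. A subsequence of $f_n$ thus converges locally smoothly, and the limit is a minimal Lagrangian for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal B$ be the set of critical values of $\pi$ in $\mathcal C$. By Theorem \ref{manifold}, it consists of the representations which admit a branched minimal Lagrangian. It is closed by Theorem \ref{compactness}, and has measure zero by Sard's Theorem.

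Any two points of $\mathcal C\setminus\mathcal B$ can be joined by a path in $\mathcal C$ which is transverse to $\pi$. Over such a path $\d\pi$ has corank at most one. The corank is even by Theorem \ref{manifold}, so the path avoids $\mathcal B$. Hence $\mathcal C\setminus\mathcal B$ is connected.

Over $\mathcal C\setminus\mathcal B$ the map $\pi$ is a proper local diffeomorphism, and so is a covering with a finite number $N(\mathcal C)$ of sheets. Finally, finitely many immersed minimal Lagrangians for $\rho\in\mathcal B$ persist, and remain distinct, for all nearby representations. Their number is therefore at most $N(\mathcal C)$.
\end{proof}

\section{Non-uniqueness Theorem}\label{global.section}

In this section we produce the surfaces to which Theorem \ref{local} will be applied.

\begin{thm}\label{cusps}
There is $R>0$ with the following property. Let $S$ carry a hyperbolic metric with systole at least $R$, and let $D\subset S$ be a set of points at mutual distances at least $R$. Then there is $(\rho,f)\in\M$ whose set of branch points is $D$, and all of them are simple cusps.
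\end{thm}

The main difficulty is to make $\rho$ quasi-Fuchsian. Our surfaces will be small perturbations of a branched covering of a totally geodesic plane, and that covering is not a quasi-isometric embedding. We will see that the cubic differential pulls its sheets apart.

\subsection*{The Gauss equation}
Let $\sigma$ be the metric of the hyperbolic plane $\HH$, with Laplacian $\Delta$. A \emph{configuration} is a set $P\subset\HH$, possibly empty, whose points are at mutual distances at least $R\geq2$, together with a holomorphic coordinate $z_p$ from $\HH$ onto the unit disc centred at each $p\in P$. From now on $C$ denotes a universal constant.

Let $r_p$ be the distance to $p$, and set
$$b_p=\sech^2r_p,\qquad \Pi=\prod_{p\in P}(1-b_p),\qquad \delta=e^{-R/2}.$$
Every point of $\HH$ is at distance less than $R/2$ from at most one point of $P$. A ball of radius $r$ contains at most $Ce^r$ points of $P$, so at every point of $\HH$
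\begin{equation}\label{tail}
\sum_{p\,:\,r_p\geq R/2}e^{-2r_p}\leq C\delta .
\end{equation}
The function $1-b_p=\tanh^2r_p$ is $|z_p|^2$ times a smooth positive function, and direct computation gives
\begin{equation}\label{identities}
\begin{gathered}
\tfrac12\Delta\log(1-b_p)=-b_p\quad\mbox{away from }p,\\
\Delta b_p=2b_p-6b_p^2,\qquad \Delta\sech r_p=-2\sech^3r_p .
\end{gathered}
\end{equation}

\begin{lem}\label{solve}
There is $u_0>0$ so that the following holds for all sufficiently small $\varepsilon>0$, all sufficiently large $R$, and every configuration.
\begin{itemize}
\item[(i)] There are unique bounded families $(a_p)$, $(a_p')$ for which
$$Q=\varepsilon\sum_{p\in P}\big(z_p^2+a_pz_p+a_p'\big)\,\d z_p^3$$
vanishes to second order on $P$. They are bounded by $C\delta$, and the order of vanishing is exactly two.
\item[(ii)] There is a unique smooth function $u$ with $|u|\leq u_0$ so that $h=e^{2u}\Pi\sigma$ and $Q$ satisfy \eqref{gauss}.
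\item[(iii)] If $P$ is empty, then $Q=0$ and $u=0$. If $P$ is a single point, then $Q=\varepsilon z^2\d z^3$, the function $u$ is radial, and $|u|\leq C\varepsilon^2\sech r$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|z_p^l\d z_p^3|_\sigma\leq Ce^{-3r_p}$ for $l=0,1,2$. By \eqref{tail}, on the unit ball about $p$ the terms coming from the other points add up to at most $C\varepsilon\delta\big(1+\|(a,a')\|_\infty\big)$. The vanishing of the $1$-jets of $Q$ on $P$ is thus a linear equation of the form
$$\big({\rm Id}+O(\delta)\big)(a,a')=O(\delta)$$
in the space of bounded families. Property (i) follows, and so does the fact that the smooth function $W=|Q|_\sigma^2/\Pi^2$ is bounded by $C\varepsilon^2$.

By \eqref{identities}, equation \eqref{gauss} is equivalent to $\mathcal Au=-\mathcal E(u)$, where $\mathcal A=-\Delta+2\Pi$ and
$$\mathcal E(u)=\Pi\big(e^{2u}-1-2u\big)+2We^{-4u}+\Big(\Pi-1+\sum_pb_p\Big).$$
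The last bracket is $O(\delta)$ by \eqref{tail}.

To invert $\mathcal A$ we use the barrier $\chi=1+\sum_pb_p$. At a given point, let $b=b_p$ if $r_p<R/2$ for some $p$, and $b=0$ otherwise. Then
$$\mathcal A\chi=2-2b+4b^2+O(\delta)\geq1\qquad\mbox{and}\qquad1\leq\chi\leq3$$
for large $R$. The Omori--Yau maximum principle, applied after adding a suitable multiple of $\chi$, shows that a bounded function $\varphi$ with $\mathcal A\varphi\geq0$ is non-negative. By exhausting $\HH$ with balls, we obtain an inverse $\mathcal A^{-1}$ on bounded continuous functions, of norm at most $3$.

On the ball $\{|u|\leq u_0\}$ the map $\mathcal E$ is bounded by $C(u_0^2+\varepsilon^2+\delta)$ and has Lipschitz constant at most $C(u_0+\varepsilon^2)$. Fix $u_0$ small, and then take $\varepsilon$ and $\delta$ small. The map $-\mathcal A^{-1}\mathcal E$ is a contraction of this ball, and its fixed point is smooth by elliptic regularity. This proves (ii).

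If $P$ is a single point, then $\Pi$ and $W$ are radial, and so is $u$ by uniqueness. In this case the last bracket in $\mathcal E$ vanishes, $W\leq C\varepsilon^2\sech r$, and $\mathcal A\sech r=2\sech r$ by \eqref{identities}. The contraction therefore preserves a set of the form $\{|u|\leq C\varepsilon^2\sech r\}$. The case of empty $P$ is clear.
\end{proof}

Lemmas \ref{integrate} and \ref{solve} associate to each configuration a branched minimal Lagrangian
$$f_P:\HH\to\CH,$$
well defined up to $G$. Its branch points are simple cusps at the points of $P$, and it is Lipschitz with constant $e^{u_0}$. If $P$ is empty, $f_P$ is a totally geodesic isometric embedding.

\subsection*{Symmetric case}
We now treat configurations with a single point.

\begin{prop}\label{model}
For every sufficiently small $\varepsilon>0$ there is $C_0$ so that, if $P$ is a single point, then
$$d\big(f_P(x),f_P(x')\big)\geq d(x,x')-C_0\quad\mbox{for all }x,x'\in\HH .$$
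\end{prop}

\begin{proof}
Let $\vartheta=\arg z$, and let $s=\int_0^re^u\tanh r\,\d r$ be the $h$-distance to the cusp. By Lemma \ref{solve} (iii), for small $\varepsilon$ we have
\begin{equation}\label{sr}
|s-r|\leq1 .
\end{equation}
The function $\kappa(s)=|Q|_h$ is radial. It satisfies $\kappa\,\d s\leq C\varepsilon e^{-3r}\d r$ everywhere, and $\kappa\geq C^{-1}\varepsilon$ for $1\leq r\leq2$. Hence
\begin{equation}\label{kappa}
\int_0^\infty\kappa e^{2s}\d s\leq C\varepsilon,\qquad C^{-1}\varepsilon\leq\kappa_l:=\int_0^\infty\kappa e^{-ls}\d s\leq C\varepsilon\quad(l=0,1,2).
\end{equation}

\noindent{\bf First step:} We integrate \eqref{frame} along rays. The polar orthonormal frame is parallel along each ray, and $Q(\partial_s,\partial_s,\partial_s)=\kappa e^{5i\vartheta}$. In this frame, therefore, $\partial_sF=F(X+\kappa B_\vartheta)$, where
$$X=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
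B_\vartheta=i\begin{pmatrix}\cos5\vartheta&-\sin5\vartheta&0\\-\sin5\vartheta&-\cos5\vartheta&0\\0&0&0\end{pmatrix}.$$
The polar frame is obtained from the smooth frame in Lemma \ref{integrate} by a rotation through the angle $2\vartheta$. We may thus assume that $F(0,\vartheta)=O_{2\vartheta}$, the rotation through $2\vartheta$ in the first two coordinates.

Write $F=O_{2\vartheta}U(s,\vartheta)e^{sX}$. Then
$$\partial_sU=U\,\kappa\,e^{sX}B_\vartheta e^{-sX},\qquad U(0,\vartheta)=1 .$$
Since $\|e^{\pm sX}\|=e^s$, the first bound in \eqref{kappa} shows that $U(s,\vartheta)$ has a limit $U_\vartheta$ as $s\to\infty$, and that
\begin{equation}\label{dyson}
U_\vartheta=1+\int_0^\infty\kappa\,e^{sX}B_\vartheta e^{-sX}\d s+O(\varepsilon^2)
\end{equation}
in the $C^1$ norm with respect to $\vartheta$.

The matrix $e^{-sX}U(s,\vartheta)^{-1}U_\vartheta e^{sX}$ is the solution operator on $[s,\infty)$ of the linear equation with coefficient $\kappa(t)e^{(t-s)X}B_\vartheta e^{-(t-s)X}$. By \eqref{kappa} it is uniformly bounded. So $f_P(s,\vartheta)=[F\mathbf e_3]$ lies at bounded distance from $[O_{2\vartheta}U_\vartheta e^{sX}\mathbf e_3]$. As $s$ varies, the latter is a geodesic ray which starts at bounded distance from $[\mathbf e_3]$ and ends at
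$$\Xi(\vartheta)=[O_{2\vartheta}U_\vartheta\,n_+],\qquad\mbox{where }n_\pm=\mathbf e_1\pm\mathbf e_3 .$$
Regard $\Xi$ as a closed curve in the unit sphere of $\C^2$, by dividing by the third coordinate. We have shown that $f_P(s,\vartheta)$ stays at bounded distance from
$$\bar f(s,\vartheta)=\big[\sinh s\;\Xi(\vartheta),\ \cosh s\big].$$

\medskip
\noindent{\bf Second step:} We show that $\Xi$ is embedded. From $Xn_\pm=\pm n_\pm$ we obtain
$$e^{sX}B_\vartheta e^{-sX}n_+=\tfrac i2\cos5\vartheta\,\big(n_++e^{-2s}n_-\big)-ie^{-s}\sin5\vartheta\,\mathbf e_2 .$$
Inserting this in \eqref{dyson} gives, in the $C^1$ norm,
$$\Xi(\vartheta)=(\cos2\vartheta,\sin2\vartheta)+i\,y(\vartheta)+O(\varepsilon^2),$$
where
$$y(\vartheta)=O_{2\vartheta}\big(\kappa_2\cos5\vartheta,\,-\kappa_1\sin5\vartheta\big)\in\R^2.$$
The function $y$ satisfies $y(\vartheta+\pi)=-y(\vartheta)$. By \eqref{kappa} it also satisfies $|y|\geq C^{-1}\varepsilon$ and $|y'|\leq C\varepsilon$.

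The real part of $\Xi$ shows that $\Xi$ is an immersion. It also shows that, if $\Xi(\vartheta)=\Xi(\vartheta')$, then either $\vartheta'=\vartheta$ or $\vartheta'=\vartheta+\pi+O(\varepsilon^2)$, modulo $2\pi$. In the second case the imaginary parts differ by $2y(\vartheta)+O(\varepsilon^2)$, which is not zero for small $\varepsilon$. Hence $\Xi$ is a $C^1$ embedding, and there is $c_1=c_1(\varepsilon)\in(0,1]$ with
$$|\Xi(\vartheta)-\Xi(\vartheta')|\geq c_1|e^{i\vartheta}-e^{i\vartheta'}| .$$

\medskip
\noindent{\bf Third step:} The hyperbolic cosine of the distance in $\CH$ is the modulus of the Hermitian product of unit representatives. Bounding the modulus below by the real part, we get
\begin{align*}
\cosh d\big(\bar f(s,\vartheta),\bar f(s',\vartheta')\big)
&\geq\cosh(s-s')+\tfrac12\sinh s\sinh s'\,|\Xi(\vartheta)-\Xi(\vartheta')|^2\\
&\geq c_1^2\Big(\cosh(s-s')+\tfrac12\sinh s\sinh s'\,|e^{i\vartheta}-e^{i\vartheta'}|^2\Big).
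\end{align*}
The last bracket is the hyperbolic cosine of the distance between the points of $\HH$ with polar coordinates $(s,\vartheta)$ and $(s',\vartheta')$. The proposition follows from this, the first step and \eqref{sr}.
\end{proof}

\subsection*{General case}
Fix $\varepsilon$ and $C_0$ as in Proposition \ref{model}.

\begin{lem}\label{qi}
If $R$ is sufficiently large, then $f_P$ is a quasi-isometric embedding for every configuration.
\end{lem}

\begin{proof}
We first claim that, given $T>0$, for all sufficiently large $R$ we have
\begin{equation}\label{localqi}
d\big(f_P(x),f_P(x')\big)\geq d(x,x')-C_0-1\quad\mbox{whenever }d(x,x')\leq T .
\end{equation}
Otherwise there are configurations $P_n$, with $R_n\to\infty$, and points $x_n,x_n'$ for which \eqref{localqi} fails. After applying isometries of $\HH$, we may assume that $x_n$ is a fixed point.

Along a subsequence, $x_n'$ converges and the configurations converge on compact sets to a configuration $P_\infty$ with at most one point. By \eqref{tail} and Lemma \ref{solve} (i), $\Pi_n$ and $Q_n$ converge locally smoothly to the data of $P_\infty$. By elliptic estimates, a subsequence of $u_n$ converges locally smoothly to a solution bounded by $u_0$. This is the solution for $P_\infty$, by the uniqueness in Lemma \ref{solve} (ii).

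It follows that the forms \eqref{frame} converge, including near the cusp. After composing with elements of $G$, the maps $f_{P_n}$ thus converge locally uniformly to $f_{P_\infty}$. This contradicts Proposition \ref{model}, or the fact that $f_{P_\infty}$ is isometric when $P_\infty$ is empty, and proves the claim.

By \eqref{localqi} and the Lipschitz bound, $f_P$ maps geodesics to curves whose restrictions to intervals of length $T$ are quasi-geodesics, with constants independent of $T$. In a Gromov hyperbolic geodesic space, such curves are global quasi-geodesics with uniform constants once $T$ is large enough \cite[Chapter 3]{cdp}. Choosing first $T$ and then $R$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusps}]
Take $R$ as in Lemma \ref{qi} and identify $\tilde S$ with $\HH$. The points of the preimage $P$ of $D$ are at mutual distances at least $R$, and we choose the coordinates $z_p$ equivariantly. By the uniqueness statements in Lemma \ref{solve}, $Q$ and $u$ are invariant under $\Gamma$.

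By Lemma \ref{integrate}, for each $\gamma\in\Gamma$ there is $\rho(\gamma)\in G$ with $f_P\circ\gamma=\rho(\gamma)\circ f_P$. It is unique, because an element of $G$ which fixes a Lagrangian tangent plane pointwise is the identity. So $\rho$ is a representation.

Its orbit maps are quasi-isometric embeddings by Lemma \ref{qi}, and its Toledo invariant is zero because $f_P$ is Lagrangian. Thus $(\rho,f_P)\in\M$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R$ be given by Theorem \ref{cusps}. In every sufficiently large genus there is a closed hyperbolic surface with systole at least $R$ (see for instance \cite{liupetri}). On such a surface, let $D$ be a maximal set of points at mutual distances at least $R$. The balls of radius $R$ about these points cover the surface, so their number $k$ satisfies
$$k\geq\frac{4\pi(g-1)}{2\pi(\cosh R-1)}\geq cg,\qquad\mbox{where }c=\frac1{\cosh R}.$$

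Theorem \ref{cusps} gives an element of $\M$ with exactly $k$ branch points, all simple cusps. By Theorem \ref{local}, some representation in $\RR$ admits $2^k$ distinct immersed minimal Lagrangians. The map $\pi$ is a local diffeomorphism at each of them by Theorem \ref{manifold}, so all nearby representations admit at least $2^k\geq2^{cg}$.
\end{proof}

\end{document}
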